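\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\eps}{\varepsilon}

\title{When sequential randomization at discrete times implies\\
sequential randomization in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Joffe and Small (2011) showed, under four regularity conditions,
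that sequential randomization at every finite set of visit times (FTSR)
implies sequential randomization in continuous time (CTSR). One of those
conditions cannot hold in their model when the treatment has a nonzero
effect. We show that the implication is false in general and prove it
under conditions that allow any effect. For arbitrary c\`adl\`ag
processes, FTSR gives a sharp bound on the departure from CTSR. Suppose
that the covariate path, net of the cumulative dose, and the treatment
path have a joint law dominated by a product law. If the effect is zero,
FTSR then implies CTSR with no further condition. If it is nonzero, the
implication holds when hidden causes act on the switching rates through
positive frailties that do not jump at the switches, and neither
requirement can be dropped. For Markov processes with a nonzero effect
and positive rates, we find the exact relation: FTSR at almost every time
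is equivalent to CTSR after the first switch. We also remove the
intensity conditions from a related theorem of Ohlendorff, R{\o}ysland,
Munch and Gerds (2026).
\end{abstract}

\section{Introduction and motivation}

A treatment that can be started and stopped at any moment is often
studied with covariates that are recorded only at scheduled visits. The
absence of unmeasured confounding can then be asserted either of the
recorded data or of the underlying process. This paper concerns the
relation between the two assertions. One might expect that what is true
for every possible schedule of visits is true in continuous time. We show
that this is not so, identify two obstructions and give conditions that
exclude them.

We begin with the earlier results.

\subsection{Review of sequential randomization for treatments varying in
continuous time}

Sequential randomization [Robins (1986)] requires each treatment decision
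to be independent of the potential outcomes, given the recorded past. In
continuous time it becomes a martingale condition: revealing the
potential outcomes does not alter the compensator of the process that
counts treatment changes [Lok (2008); see also Sun and Crawford (2022)
and Ryalen, Stensrud and R{\o}ysland (2026)].

Zhang, Joffe and Small (2011) consider a binary treatment $A_t$,
covariates $L_t$ that include the outcome $Y_t$, and the outcome $Y^0_t$
that would occur without treatment. These are linked by
\begin{equation}\label{model}
Y_t=Y^0_t+\Psi C_t,\qquad C_t=\int_0^tA_s\,ds,\qquad 0\le t\le K.
\end{equation}
They call the martingale condition \emph{continuous-time sequential
randomization} (CTSR). The discrete condition, imposed on every finite
set of visits, is called \emph{finite-time sequential randomization}
(FTSR). Their Theorem 4 states that FTSR implies CTSR under four
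regularity conditions. The first asks that the switching intensity, given
the potential outcomes, be continuous and bounded away from zero and
infinity. The second asks for locally bounded finite-dimensional
densities. The last two are uniform convergence requirements on these
densities and on conditional switching probabilities. Their Theorem 5 is
a converse for Markov processes.

The closest later result is Theorem 2 of Ohlendorff et al.\ (2026). For
piecewise constant processes, it derives a condition called kernel
exchangeability from a variant of FTSR, assuming left-continuous
intensities with integrable bounds. Kernel exchangeability concerns the
choice made at a decision time. Unlike CTSR, it does not restrict when
decisions occur.

\subsection{Examples of confounding that no schedule of visits detects}

In both examples $U$ is a Bernoulli$(1/2)$ variable,
$Y^0_t=U\one\{t\ge K/2\}$ and $A_0=0$. Thus $U$ is a prognosis that
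becomes visible halfway through the study.

\begin{example}[A covariate that announces the switch]\label{ex:copy}
Given $U$, let the treatment switch at rate $1+U$, and let $L=(Y,A)$. The
covariates measured just before a visit almost surely determine the
treatment at that visit, so FTSR holds. CTSR fails, because before time
$K/2$ the rate $1+U$ is not a function of the past.
\end{example}

\begin{example}[Movers and stayers]\label{ex:stay}
Let $\Psi\ne0$ and $L=Y$, and let the treatment switch at rate $U$. This
is a mover--stayer model [Blumen, Kogan and McCarthy (1955)]. FTSR
conditions on the current values of $Y$ and $Y^0$, and hence on $C_t$. If
$C_t=0$, then $A_t=0$ almost surely. If $C_t>0$, then $U=1$. In either
case $A_t$ and $U$ are conditionally independent, so FTSR holds. CTSR
fails, because before the first switch and before $K/2$ the rate $U$ is
not a function of the past.
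\end{example}

\subsection{Difficulties posed by a nonzero treatment effect}

Example \ref{ex:copy} can be blamed on a peculiar covariate. Example
\ref{ex:stay} cannot, since model \eqref{model} itself puts the
cumulative dose among the conditioning variables whenever $\Psi\neq0$.
For $t$ close to $s$, the variable $(Y_t-Y^0_t)-(Y_s-Y^0_s)$ has an atom
at $0$ or at $\Psi(t-s)$. The joint Lebesgue densities required by Zhang,
Joffe and Small (2011) therefore do not exist, and their theorem does not
apply to any model with a nonzero effect. Moreover, the doses at two
visits show whether a switch took place between them. FTSR thus never
compares a subject who switched with one who did not, although CTSR is a
statement about exactly that comparison.

We use two arguments. The first measures how much a current covariate
reading tells about a recent switch, and bounds the confounding by that
amount. The second handles the cumulative dose. It compares subjects with
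one switch to subjects with two switches and the same dose, and recovers
the missing comparison from a moment problem.

Section \ref{s:main} gives the definitions and the three theorems.
Section \ref{s:sharp} shows that their structural hypotheses cannot be
dropped. Section \ref{s:visit} treats the setting of Ohlendorff et al.\
(2026), and Section \ref{s:concl} concludes. The theorems are proved in
the appendices.

\section{From finite-time to continuous-time sequential
randomization}\label{s:main}

\subsection{The model and the two assumptions}

Write $X=(L,Y^0)$ and $Z=(X,A)$. We assume throughout that $Z$ is a
finite-dimensional c\`adl\`ag process satisfying \eqref{model}. We set
$X_{0-}=X_0$, and we take $Y^0_K=Y^0_{K-}$, since a visit records left
limits.

Let $N_t$ count the switches of $A$ in $(0,t]$. Let $T_k$ be the time of
the $k$th switch, with $T_0=0$ and $T_k=\infty$ if $N_K<k$. Put
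\[
\cP_t=\sigma(X_{r-},A_r: r\le t),\qquad \cY_t=\sigma(Y^0_r:t\le r\le K).
\]
Let $\cH_t$ and $\cG_t$ be the usual augmentations of
$\sigma(Z_r:r\le t)$ and of $\sigma(Z_r:r\le t)\vee\cY_0$. Let $\Lambda$
be the $\cH$-compensator of $N$ and let $M=N-\Lambda$. When
$\Lambda_t=\int_0^t\lambda_s\,ds$, we call $\lambda$ the intensity of
$N$.

\begin{definition}
\emph{CTSR} holds if $M$ is a $\cG$-local martingale.
\end{definition}

\begin{definition}
\emph{FTSR holds at $t$} if, for every finite $S\subset[0,t)$,
\[
A_t\ind\cY_t\mid X_{t-},\ (X_{r-},A_r)_{r\in S}.
\]
\emph{FTSR} holds if it holds at every $t\in[0,K]$.
\end{definition}

These are the definitions of Zhang, Joffe and Small (2011), except that
we do not require an intensity to exist. Indeed, for $t<K$ the field
$\cY_t$ is generated by the variables $Y^0_{r-}$ with $r>t$, and at $t=K$
the condition is empty. Let $S$ increase to a dense subset of $[0,s]$
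containing both endpoints. By martingale convergence, FTSR at $t$ gives
\begin{equation}\label{full}
A_t\ind\cY_t\mid\cP_s,X_{t-}\qquad\text{for all }s<t.
\end{equation}

\subsection{A bound without regularity conditions}

For a partition $\pi=\{0=t_0<\cdots<t_n=K\}$, define
\[
J_i=\one\{A_{t_i}\ne A_{t_{i-1}}\},\qquad
p_i=E[J_i\mid\cP_{t_{i-1}},X_{t_i-}],\qquad
q_i=E[J_i\mid\cP_{t_{i-1}}].
\]
Thus $p_i$ and $q_i$ are the propensities of a change of treatment, with
and without the current reading. Set
\begin{equation}\label{brier}
B_k(\pi)=E\sum_i(p_i-q_i)^2\one\{N_{t_{i-1}}<k\}
=E\sum_iJ_i(p_i-q_i)\one\{N_{t_{i-1}}<k\}.
\end{equation}
This is the total reduction in squared prediction error that the current
readings bring, up to the $k$th switch. The last sum has at most $k$
nonzero terms, so $B_k(\pi)\le k$. Let $B_k$ be the lower limit of
$B_k(\pi)$ as the mesh of $\pi$ tends to zero.

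\begin{theorem}\label{th:bound}
Assume FTSR. For every $k\ge1$ and every $\cH$-predictable $H$ with
$|H|\le1$,
\begin{equation}\label{bound}
\operatorname{Var}\Bigl(E\Bigl[\int_0^{T_k\wedge K}H_t\,dM_t\Bigm|\cY_0\Bigr]\Bigr)\le B_k.
\end{equation}
In particular, if $B_k=0$ for all $k$, then CTSR holds.
\end{theorem}

\begin{proof}See Appendix \ref{app:bound}.\end{proof}

The theorem needs no density, intensity, continuity or positivity. By
\eqref{brier}, $B_k(\pi)\le kE\max_ip_i$, so it suffices that the
propensities tend to zero, however slowly. The argument of Zhang, Joffe
and Small (2011) needs the analogous probabilities to be of the order of
the time between visits.

The bound is attained. Let $\Psi=0$, let $L=Y=Y^0$ be a unit-rate Poisson
process and let $A$ be its parity. Then FTSR holds, $p_i=J_i$ and
$q_i\le t_i-t_{i-1}$. For $H=1$, both sides of \eqref{bound} equal
$E[N_K\wedge k]$.

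\subsection{Conditions that allow a nonzero effect}

When $\Psi\ne0$, the dose announces the switches and $B_k$ is typically
positive. We therefore separate the dose from the rest of the covariates.

\begin{itemize}
\item[(D)] $X_t=\Phi(W_t,\Psi C_t)$, where $\Phi$ is continuous and
one-to-one and $W$ is a finite-dimensional c\`adl\`ag process having
$Y^0$ as a coordinate. The joint law of the paths $(W,A)$ is absolutely
continuous with respect to the product of its two marginals.
\end{itemize}

The basic case is that $W$ consists of $Y^0$ and the covariates other
than $Y$. The next condition describes how hidden variables may act on
the treatment.

\begin{itemize}
\item[(F)] In some filtration $\cF_t\supset\cG_t$ satisfying the usual
conditions, $N$ has an intensity
\[
\eta_t=\kappa_t\,\gamma_{t-}(A_{t-}).
\]
Here $\kappa$ is $\cH$-predictable with $\inf_t\kappa_t>0$ a.s. The
\emph{frailties} $\gamma(0)$ and $\gamma(1)$ are strictly positive
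c\`adl\`ag $\cF$-adapted processes that are continuous at each switch
time. Finally, $\eta^*=\sup_t\eta_t$ is square integrable, and
$E\exp\{c\sup_{t,a}\gamma_t(a)\}<\infty$ for some $c>0$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{th:main}
Assume FTSR and \textup{(D)}.
\begin{itemize}
\item[\textup{(a)}] If $\Psi=0$, then CTSR holds.
\item[\textup{(b)}] If $\Psi\ne0$ and \textup{(F)} holds, then CTSR holds.
\end{itemize}
\end{theorem}

\begin{proof}See Appendices \ref{app:zero} and \ref{app:main}.\end{proof}

Some remarks on the hypotheses follow.
\begin{itemize}
\item Condition (D) is a density hypothesis of the kind used by Jacod
(1985), with no bound or smoothness imposed on the density. It holds if
the two paths have finite mutual information, and it allows $W$ to
respond to treatment. It also holds if $N$ has an intensity when the
whole path of $W$ is known in advance, since the law of $A$ given $W$ is
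then dominated by that of a unit-rate switching process. This covers the
simulation models M1--M4 of Zhang, Joffe and Small (2011).

\item Condition (F) does not presuppose the absence of confounding. The
frailties may depend on the entire future of $Y^0$ and on other latent
variables. The observed factor $\kappa$ may be discontinuous and may
depend on the whole treatment history.

\item The first regularity condition of Zhang, Joffe and Small (2011)
implies (F), with $\cF=\cG$, $\kappa=1$ and $\gamma(0)=\gamma(1)=\eta$.
Their other three conditions are replaced by (D).

\item Suppose that $N$ has an intensity with $\inf_t\lambda_t>0$ a.s.\
and $E\sup_t\lambda_t^2<\infty$. Then CTSR trivially implies (F), with
$\kappa=\lambda$ and $\gamma=1$. Among such processes satisfying FTSR and
(D), condition (F) is therefore necessary and sufficient for CTSR.
\end{itemize}

\subsection{A Markovian equivalence}

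For Markov processes we can dispense with (F) and say exactly what FTSR
means. We use the strong Markov property in the following form. For each
$u$ and each bounded $\sigma(Z_r:r\ge u)$-measurable $\xi$, there is a
Borel function $\phi$ such that $E[\xi\mid\cH_T]=\phi(T,X_T,A_T)$ on
$\{T\le u\}$, for every $\cH$-stopping time $T$.

\begin{theorem}\label{th:markov}
Assume that $Z$ is strong Markov, that \textup{(D)} holds, that
$EN_K<\infty$ and that $N$ has a strictly positive intensity. Put
$\tau=0$ if $\Psi=0$ and $\tau=T_1$ if $\Psi\neq0$. The following are
equivalent:
\begin{itemize}
\item[\textup{(i)}] FTSR holds at almost every $t$;
\item[\textup{(ii)}] $M_t-M_{t\wedge\tau}$ is a $\cG$-martingale;
\item[\textup{(iii)}] $\cY_t\ind\cH_t\mid X_{t-}$ for almost every $t$.
\end{itemize}
The implication from \textup{(i)} to \textup{(ii)} does not need the
intensity to be positive.
\end{theorem}

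\begin{proof}See Appendix \ref{app:markov}.\end{proof}

With no treatment effect, the two assumptions therefore agree, apart from
a null set of visit times. With a nonzero effect, FTSR at almost every
time is the \emph{weaker} assumption. It says precisely that every switch
other than the first is unconfounded.

\section{Sharpness of the conditions}\label{s:sharp}

Example \ref{ex:copy} satisfies (F) and is strong Markov, for any $\Psi$.
Hence (D) cannot be dropped from Theorem \ref{th:main} or Theorem
\ref{th:markov}. In Example \ref{ex:stay}, $W=Y^0$ has only two possible
paths, so (D) holds. All of (F) holds with $\gamma=U$, except for strict
positivity.

The next result shows that the failure at the first switch is not special
to that example. It can be grafted onto a general model without changing
the early part of the process.

\begin{proposition}\label{pr:graft}
Let $\Psi\ne0$ and $0<u<K$. Suppose that $Z$ satisfies FTSR, that $A_0=0$
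and that $N$ has a positive bounded intensity. There is a process $Z'$
that obeys \eqref{model}, equals $Z$ on $[0,u)$, satisfies FTSR and
violates CTSR.
\end{proposition}

\begin{proof}
Draw $U\in\{0,1\}$ with
\[
P(U=1\mid Z)=\tfrac12+\tfrac14\one\{T_1>u\}.
\]
From time $u$ on, let the untreated outcome equal $U$, let the treatment
switch independently at unit rate, define the outcome by \eqref{model}
and set the other covariates to zero.

FTSR is trivial at $t=0$, where the treatment is constant, and at $t>u$,
where the current reading contains $U$. Let $0<t\le u$. The event
$\{C_t=0\}$ is determined by $X_{t-}$, and on it $A_t=0$ a.s. On its
complement $T_1\le u$, so $U$ is a fair coin independent of $Z$. Since
$\cY'_t\subset\cY_t\vee\sigma(U)$, FTSR at $t$ passes from $Z$ to $Z'$.

The compensator is unchanged on $[0,u]$ and $U$ is $\cG'_0$-measurable,
but
\[
E[UM_{u\wedge T_1}]=-\tfrac14E[\Lambda_u;T_1>u]<0.\qedhere
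\]
\end{proof}

Apply this to $Y^0=0$, $L=Y$ and unit-rate switching. The resulting
process is strong Markov and satisfies (D). By Bayes' formula, its
$\cG'$-intensity is $\{1+(U-\frac12)e^{t-u}\}^{-1}$ up to $T_1\wedge u$
and $1$ afterwards, so it lies in $[2/3,2]$. Thus continuity at the
switches cannot be dropped from (F), even for rates bounded above and
below. Nor can $\tau=T_1$ be replaced by $0$ in Theorem \ref{th:markov}.

Without the Markov property, later switches can be confounded too.

\begin{example}[Confounding at every switch]
Let $\Psi\ne0$, $K=4$ and $A_0=0$, with unit-rate switching. Let
$V_1,V_2$ be independent fair signs, independent of $A$. Besides $Y$
there is one covariate, equal to $0$ on $[0,1)$, to $V_1$ on $[1,2)$ and
to $V_2$ on $[2,4]$. Let $Y^0_t=U\one\{t\ge3\}$, where $U\in\{0,1\}$ and
\[
P(U=1\mid A,V_1,V_2)=\tfrac12+\tfrac14V_1V_2\one\{N_3=N_1\}.
\]
Condition (D) holds because $W$ has finitely many possible paths.

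FTSR is trivial at $t>3$. Let $t\le3$. If the visits miss one of the
signs, then $U$ is independent of the readings and of $A$. Otherwise
there is a visit $r\in(1,2]$ with $r<t$, and $C_t-C_r$ shows whether a
switch occurred in $(r,t)$. If none did, $A_t=A_r$ a.s. If one did, $U$
is an independent fair coin. So FTSR holds.

For any $k\ge0$, the predictable process
$H_t=V_1V_2\one\{2<t\le3,\ N_{t-}=N_1=k\}$ vanishes outside
$(T_k,T_{k+1}]$, and
\[
E\Bigl[U\int H\,dM\Bigr]=-\tfrac14P(N_1=N_3=k)\ne0 .
\]
\end{example}

\section{Application to treatments assigned at visits}\label{s:visit}

In this section only, we drop \eqref{model}. Let $Z$ be any c\`adl\`ag
process whose coordinates include a finite-valued treatment $A$ and a
counting process $N^a$ of decisions, with $A$ changing only at decisions.
Let $U$ be a potential outcome. The fine-grid assumption of Ohlendorff et
al.\ (2026) requires that, for all sufficiently fine grids and all
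$t_j<K$,
\begin{equation}\label{fg}
A_{t_j}\ind U\mid Z_{t_0},\ldots,Z_{t_{j-1}}
\quad\text{on the event }\{N^a_{t_j}-N^a_{t_{j-1}}=1\}.
\end{equation}
The current covariate reading is absent from \eqref{fg}, and neither of
our obstructions arises.

\begin{proposition}\label{pr:visit}
If \eqref{fg} holds for all sufficiently fine dyadic partitions, then
$A_S\ind U\mid\cH_{S-}$ on $\{S<K\}$, where $S$ is the $k$th decision
time and $k$ is arbitrary.
\end{proposition}

\begin{proof}
Work conditionally on $\{S<K\}$. For the $n$th dyadic partition, let
$\mathcal K_n$ be generated by the index $j$ with $t_{j-1}<S\le t_j$ and
by $Z_{t_0},\ldots,Z_{t_{j-1}}$. These fields increase to $\cH_{S-}$, up
to null sets. Let $e_n$ be the indicator that $t_j<K$ and that $S$ is the
only decision in its cell. Then $e_n\to1$ a.s.

For a given $j$ with $t_j<K$, the event that the index is $j$ and $e_n=1$
is the event in \eqref{fg} intersected with $\{N^a_{t_{j-1}}=k-1\}$. On
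it $A_S=A_{t_j}$. Hence, for bounded $f=f(A_S)$ and $g=g(U)$,
\[
E[e_n\mid\mathcal K_n]\,E[e_nfg\mid\mathcal K_n]
=E[e_nf\mid\mathcal K_n]\,E[e_ng\mid\mathcal K_n].
\]
Let $n\to\infty$ and use martingale convergence.
\end{proof}

The laws of $A_S$ given $\cH_{S-}$ and given $\cH_{S-}\vee\sigma(U)$ are
the two treatment kernels that kernel exchangeability compares. Theorem 2
of Ohlendorff et al.\ (2026) therefore holds without either of its
regularity conditions. One needs only that no decision falls exactly at
the end of the study, which those conditions imply.

\section{Conclusion}\label{s:concl}

Sequential randomization for every schedule of visits does not by itself
give sequential randomization in continuous time. It does so when the
current reading carries asymptotically no information about a recent
switch. Under a nonzero effect the cumulative dose carries such
information, and the implication then rests on a positivity and
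continuity property of the hidden switching rates. For Markov processes,
the only confounding that FTSR leaves open is that of the first switch.
This is often the initiation of treatment.

Our results have limits. Condition (D) cannot be omitted, but it is not
necessary. For $\Psi\ne0$, we do not cover covariates whose volatility
depends on treatment, or further noiseless summaries of the treatment
path. Theorem \ref{th:markov} characterizes FTSR only up to a null set of
times. Finally, Theorems \ref{th:main}(b) and \ref{th:markov} are proved
only for a binary treatment and the rank-preserving model \eqref{model}.

\appendix

\section{Proof of Theorem \ref{th:bound}}\label{app:bound}

We use standard facts on martingales and projections from Dellacherie and
Meyer (1982), Chapter VI. For a bounded variable $\zeta$, we write
$\zeta_t$ for the c\`adl\`ag version of $E[\zeta\mid\cH_t]$. The optional
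and predictable projections of $\zeta$ are $\zeta_t$ and $\zeta_{t-}$.
So, for predictable $H$ with $E\int|H|\,dN<\infty$,
\begin{equation}\label{proj}
E\Bigl[\zeta\int H\,dM\Bigr]=E\int H_t(\zeta-\zeta_{t-})\,dN_t
=E\int H_t(\zeta_t-\zeta_{t-})\,dN_t.
\end{equation}
We approximate the middle term along partitions, in the manner of Rao
(1969).

Choose partitions $\pi_n$ with mesh tending to zero and
$B_k(\pi_n)\to B_k$. First let $H$ be a simple left-continuous
predictable process, so that $H_t$ is a.s.\ $\cP_t$-measurable. Let
$\zeta$ be a bounded function of $Y^0_{u_1},\ldots,Y^0_{u_m}$, where each
$u_j$ is a switch time with probability zero. For the partition $\pi_n$,
put
\[
H_i=H_{t_{i-1}}\one\{N_{t_{i-1}}<k\},\qquad
a_i=E[\zeta\mid\cP_{t_{i-1}}],\qquad
b_i=E[\zeta\mid\cP_{t_{i-1}},X_{t_i-}].
\]

For $t<K$, the field $\cH_t$ is the completion of $\cP_{t+}$. By the
martingale regularization theorem, almost surely and for all $t>0$,
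$E[\zeta\mid\cP_s]\to\zeta_{t-}$ as $s\uparrow t$ through the countable
set of partition points. For large $n$ the switches lie in distinct
cells, and always $\sum_i|H_i|J_i\le k$. Bounded convergence and
\eqref{proj} give
\begin{equation}\label{riemann}
\sum_iE[H_i(\zeta-a_i)J_i]\longrightarrow
E\Bigl[\zeta\int_0^{T_k\wedge K}H\,dM\Bigr].
\end{equation}

At most $m$ indices $i$ have some $u_j\in[t_{i-1},t_i)$. For these,
$EJ_i\to0$. For every other $i$, the variable $\zeta$ is measurable with
respect to $\cP_{t_{i-1}}\vee\cY_{t_i}$, so \eqref{full} gives
\[
E[H_i(\zeta-a_i)J_i]=E[H_i(b_i-a_i)p_i]=E[H_i(b_i-a_i)(p_i-q_i)].
\]
The sequence $a_1,b_1,a_2,b_2,\ldots$ is a martingale, so
$\sum_iE(b_i-a_i)^2\le E\zeta^2$. By the Cauchy--Schwarz inequality and
\eqref{riemann},
\[
\Bigl|E\Bigl[\zeta\int_0^{T_k\wedge K}H\,dM\Bigr]\Bigr|
\le (B_kE\zeta^2)^{1/2}.
\]
This extends to all predictable $H$ with $|H|\le1$, by approximation in
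$L^1(dP\,dN_{t\wedge T_k})$. The stochastic integral is square integrable
with mean zero, and the variables $\zeta$ used are dense in $L^2(\cY_0)$.
This proves \eqref{bound}.

If $B_k=0$, take $H=\one_G\one_{(s,t]}$ with $G\in\cH_s$. It follows that
$M_{t\wedge T_k}$ is a martingale for $\cH_t\vee\cY_0$, and by right
continuity for $\cG_t$. \qed

\medskip
Note that FTSR was used only at the interior points of the $\pi_n$.

\section{Proof that FTSR implies CTSR when $\Psi=0$}\label{app:zero}

Under (D), $\sigma(X_{t-})=\sigma(W_{t-},\Psi C_t)$, and $\cH$ is
generated by $(W,A)$. Let $R$ be the product of the laws of $W$ and $A$
on path space, and let $\ell$ be the density of their joint law with
respect to $R$. Theorem \ref{th:main}(a) follows from Theorem
\ref{th:bound} and the next lemma.

\begin{lemma}\label{le:zero}
Assume \textup{(D)} and $\Psi=0$. Let the mesh of $\pi_n$ tend to zero,
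and suppose that every $t$ with $P(A_t\ne A_{t-})>0$ belongs to $\pi_n$
for all large $n$. Then $B_k(\pi_n)\to0$ for every $k$.
\end{lemma}

Such partitions exist, since there are only countably many such $t$.

\begin{proof}
Fix $j\le k$ and work on $\{T_j\le K\}$. Let $I$ be the index of the cell
$(t_{I-1},t_I]$ of $\pi_n$ that contains $T_j$. By \eqref{brier}, it
suffices to show that $J_I(p_I-q_I)\to0$ in probability.

For $a,b\in\{0,1\}$, let $\cP_i^{ab}$ be $\cP_{t_{i-1}}$, enlarged by
$W_{t_i-}$ if $a=1$ and by $J_i$ if $b=1$. Each of these four sequences
increases with $i$. For $F\in L^1(R)$, put
$F_i^{ab}=E_R[F\mid\cP^{ab}_i]$. We claim that
\begin{equation}\label{claim}
F_I^{1b}-F_I^{0b}\to0\quad\text{in $R$-probability}.
\end{equation}

First let $F=f(W)g(A)$ with $|f|,|g|\le1$. The function
\[
v(t)=E_R\bigl(E_R[f\mid W_{r-},\,r\le t]^2\bigr)
\]
is nondecreasing and left-continuous. Since $I$ is independent of $W$
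under $R$, the mean square of the left side of \eqref{claim} is at most
$E_R[v(t_I)-v(t_{I-1});T_j\le K]$. Almost surely, either $v$ is
continuous at $T_j$, or $T_j$ falls on an atom of its law and $t_I=T_j$
eventually. So this bound tends to zero. Finite sums of such products are
dense in $L^1(R)$, and Doob's inequality gives
$R(\max_i|F_i^{ab}|>\delta)\le E_R|F|/\delta$ for every partition. This
proves \eqref{claim} in general.

Under $R$, the reading $W_{t_i-}$ does not change the conditional
probability of $J_i=1$. Bayes' formula therefore gives
\[
p_i=q_i\,\frac{\ell_i^{11}}{\ell_i^{01}}\,\frac{\ell_i^{00}}{\ell_i^{10}}
\qquad P\text{-a.s.\ on }\{J_i=1\}.
\]
By optional stopping, $P(\min_i\ell_i^{ab}\le\delta)\le\delta$. Apply
\eqref{claim} to $F=\ell$ and use $P\ll R$. Both ratios, evaluated at
$i=I$, tend to one in $P$-probability, and the lemma follows.
\end{proof}

\section{Proof that FTSR implies CTSR when $\Psi\ne0$}\label{app:main}

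We first show that, under (D), a switch brings no information beyond its
own occurrence.

\begin{lemma}\label{le:dom}
Assume \textup{(D)}, with any $\Psi$, and suppose that $N$ has an
intensity.
\begin{itemize}
\item[\textup{(i)}] On $\{T_k\le K\}$, the vector
$(W,A_0,T_1,\ldots,T_k)$ has a density with respect to the product of the
law of $W$, counting measure and Lebesgue measure.
\item[\textup{(ii)}] On $\{T_k\le K\}$, the process $W$ is a.s.\
continuous at $T_k$, and $\cH_{T_k}=\cH_{T_k-}$. Up to null sets, this
field is generated by $A_0,T_1,\ldots,T_k$ and the path of $W$ on
$[0,T_k)$.
\item[\textup{(iii)}] $N$ has an intensity in the usual augmentation of
$\cH_t\vee\sigma(W)$, which contains $\cG_t$.
\end{itemize}
\end{lemma}

\begin{proof}
For a Lebesgue null set $D\subset[0,K]^k$,
\[
P\{(T_1,\ldots,T_k)\in D\}
=E\int_0^K\one_D(T_1,\ldots,T_{k-1},t)\one\{T_{k-1}<t\le T_k\}\lambda_t\,dt,
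\]
which is zero by induction and Fubini's theorem. This gives (i) under
$R$, and hence under $P$. By (i), the law of each switch time, given $W$,
$A_0$ and the earlier switches, is absolutely continuous on $[0,K]$. Its
hazard rate is the intensity required in (iii) [Jacod (1975)].

For (ii), the stated generators are the usual ones for $\cH_{T_k-}$.
Under $R$, the time $T_k$ is independent of $W$ and has no atom in
$[0,K]$. Hence every c\`adl\`ag process that is a function of $W$ is
a.s.\ continuous at $T_k$. For bounded $F=f(W)g(A)$, we have
$E_R[F\mid\cH_t]=f_tg_t$, where $f_t$ and $g_t$ are the c\`adl\`ag
martingales of $f$ and $g$ in the filtrations of $W$ and $A$. Now
$f_{T_k}=f_{T_k-}$, and $g_{T_k}$ is a function of $A_0,T_1,\ldots,T_k$.
So $E_R[F\mid\cH_{T_k}]$ is $\cH_{T_k-}$-measurable on $\{T_k\le K\}$. By
density this holds for all $F\in L^1(R)$. The formula
$E[F\mid\cH_{T_k}]=E_R[F\ell\mid\cH_{T_k}]/E_R[\ell\mid\cH_{T_k}]$
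transfers it to $P$.
\end{proof}

In the rest of this appendix, $EN_K<\infty$ and $\eta$ is the intensity
of $N$ in a filtration $\cF\supset\cG$. Then $N$ has an $\cH$-intensity,
with $\lambda_t=E[\eta_t\mid\cH_t]$ for almost every $t$. A \emph{test
pair} $(u,\xi)$ consists of a time $u\in(0,K]$ and a $\cY_u$-measurable
variable $\xi$ with values in $[0,1]$.

\begin{lemma}\label{le:crit}
Let $\tau$ be an $\cH$-stopping time. Suppose that, for every test pair
and almost every $t<u$,
\begin{equation}\label{goal}
E[\xi\eta_t\mid\cH_t]=\xi_t\,E[\eta_t\mid\cH_t]
\quad\text{a.s.\ on }\{t>\tau\}.
\end{equation}
Then $M_t-M_{t\wedge\tau}$ is a $\cG$-martingale.
\end{lemma}

\begin{proof}
Each $\cY_u$ is countably generated, and $\cY_t$ is generated by the
$\cY_u$ with rational $u>t$. So, for almost every $t$, \eqref{goal} holds
for all bounded $\cY_t$-measurable $\xi$. Since
$\cH_t\vee\cY_t=\cH_t\vee\cY_0$, a monotone class argument gives
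$E[\eta_t\mid\cH_t\vee\cY_0]=\lambda_t$ on $\{t>\tau\}$. For
$G\in\cG_s$, it follows that
\[
E\Bigl[\one_G\int_s^t\one\{r>\tau\}\,dM_r\Bigr]
=\int_s^tE[\eta_r-\lambda_r;\,G,\ r>\tau]\,dr=0.\qedhere
\]
\end{proof}

The next lemma is the key step. It says that each switch after the first
is unconfounded, given the history at the preceding switch and the
current covariates.

\begin{lemma}\label{le:key}
Assume $\Psi\ne0$, \textup{(D)} and FTSR at almost every time. Fix a test
pair and $k\ge1$, and let
$\cE_t=\cH_{T_k}\vee\sigma(W_{t-},\one\{N_t=k\})$. For almost every
$t<u$,
\begin{equation}\label{key}
E[\xi\eta_t\mid\cE_t]=E[\xi\mid\cE_t]\,E[\eta_t\mid\cE_t]
\quad\text{a.s.\ on }\{N_t=k\}.
\end{equation}
\end{lemma}

\begin{proof}
We take visits $s<t$ and consider subjects who spend very little of
$(s,t)$ in the state $A_s$. They switch just after $s$, and either stay
until $t$ or switch back just before $t$. The dose does not distinguish
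these two patterns.

\emph{Step 1: Notation.} Let $\Theta=(W,A_0,T_1,\ldots,T_{k-1})$, and let
$\rho$ be its reference measure from Lemma \ref{le:dom}(i), normalized to
have mass one. Note that $\xi$ is a function of $\Theta$. Let
$g(\theta,s,t)$ be the density of $(\Theta,T_k,T_{k+1})$ on
$\{T_{k+1}\le K\}$. Let $h(\theta,s,t)$ be the density of $(\Theta,T_k)$
on $\{T_k\le K,T_{k+1}>t\}$, in the jointly measurable version
\[
h(\theta,s,t)=h(\theta,s,K)+\int_t^Kg(\theta,s,r)\,dr.
\]
Extend both by zero for $(s,t)\notin[0,K]^2$. Both are integrable with
respect to $d\rho\,ds\,dt$.

For $0<\eps<t-s$, put $V=\eps^{-1}\int_s^t\one\{A_r=A_s\}\,dr$. Define
measures in $(\theta,x)$, $0<x<1$, by
\begin{align*}
\mu_\eps&=\eps^{-1}P\{(\Theta,V)\in\cdot\,,\ V<1,\ N_s=k-1,\ A_t\ne A_s\},\\
\mu'_\eps&=\eps^{-2}P\{(\Theta,V)\in\cdot\,,\ V<1,\ N_s=k-1,\ A_t=A_s\}.
\end{align*}

\emph{Step 2: Limits.} We show that, along a sequence $\eps\downarrow0$
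and for almost every $s<t$,
\begin{equation}\label{tv}
\mu_\eps\to\mu=h(\theta,s,t)\,d\rho\,dx,\qquad
\mu'_\eps\to\mu'=x\,g(\theta,s,t)\,d\rho\,dx
\end{equation}
in total variation.

Define $\tilde\mu_\eps$ like $\mu_\eps$, but with the variable
$\tilde V=(T_k-s)/\eps$ and the event
$\{N_s=k-1,\tilde V<1,T_{k+1}>t\}$. Define $\tilde\mu'_\eps$ like
$\mu'_\eps$, but with $\tilde V'=(T_k-s+t-T_{k+1})/\eps$ and the event
$\{N_s=k-1,\tilde V'<1,T_{k+1}\le t\}$.

Let $\Omega_\eps$ be the event that some two switches are less than
$\eps$ apart. It decreases to the empty set. Off $\Omega_\eps$, the new
events and variables agree with the old ones. Indeed, $V<1$ then excludes
any complete sojourn in the state $A_s$ between two switches in $(s,t]$,
and a switch in $(t-\eps,t]$ cannot be followed by another by time $t$.

All four events imply $s<T_k<s+\eps$, and the two primed events also
imply a switch in $(t-\eps,t]$. Integrating over $t-s>\eps$, we get
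\[
\iint\|\mu_\eps-\tilde\mu_\eps\|\,ds\,dt\le2KP(\Omega_\eps),\qquad
\iint\|\mu'_\eps-\tilde\mu'_\eps\|\,ds\,dt\le2E[N_K;\Omega_\eps].
\]
Both bounds tend to zero. By a change of variables, the densities of
$\tilde\mu_\eps$ and $\tilde\mu'_\eps$ are $\one\{T_{k-1}\le s\}$ times
\[
h(\theta,s+\eps x,t)\qquad\text{and}\qquad
\int_0^xg\bigl(\theta,s+\eps y,t-\eps(x-y)\bigr)\,dy,
\]
respectively. Translation is continuous in $L^1$, and $g,h$ vanish unless
$T_{k-1}\le s$. So these densities converge to $h$ and $xg$ in
$L^1(d\rho\,dx\,ds\,dt)$. Passing to a subsequence gives \eqref{tv}.

\emph{Step 3: Use of FTSR.} Let $O=O_{s,t}(\Theta)$ consist of
$A_0,T_1,\ldots,T_{k-1}$, the stopped path $(W_{(r\wedge s)-})_{r\le K}$
and $W_{t-}$. Because $\Psi\ne0$, the field $\cP_s\vee\sigma(X_{t-})$ is
generated by $(O,V)$ on $\{N_s=k-1\}$. On this event, write
$m_\eps(O,V)=E[\xi\mid\cP_s,X_{t-}]$, with $0\le m_\eps\le1$.

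Take $s<t<u$ such that \eqref{full} and \eqref{tv} hold. By
\eqref{full}, $m_\eps$ is the conditional mean of $\xi$ given $(O,x)$
under both $\mu_\eps$ and $\mu'_\eps$. Its $L^1(\mu)$ distance from the
conditional mean under $\mu$ is therefore at most $\|\mu-\mu_\eps\|$, and
likewise for $\mu'$. So $m_\eps$ converges in $L^1(\mu+\mu')$, and its
limit is the conditional mean of $\xi$ given $(O,x)$ under both $\mu$ and
$\mu'$. With a bar denoting $E_\rho[\,\cdot\mid O_{s,t}]$, this gives
\begin{equation}\label{cross}
\overline{\xi h}\;\overline g=\overline h\;\overline{\xi g}
\qquad\rho\text{-a.e., for almost every }s<t<u.
\end{equation}

\emph{Step 4: Interpretation.} Fix $t$, and regard $s\in(0,t)$ as a
coordinate with Lebesgue measure. The fields involved are countably
generated. Hence conditional means given $(s,O_{s,t})$ under $d\rho\,ds$
are jointly measurable versions of the barred quantities, for almost
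every $s$.

The law of $(\Theta,T_k)$ on $\{N_t=k\}$ is $h\,d\rho\,ds$. By Lemma
\ref{le:dom}(ii), $\cE_t$ is generated on this event by
$(T_k,O_{T_k,t})$. For bounded Borel $\varphi$, the process
\[
\varphi(t,\xi,T_k,O_{T_k,t})\,\one\{T_k<t\le T_{k+1}\}
\]
is $\cF$-predictable. Its integrals against $dN_t$ and $\eta_t\,dt$ thus
have the same mean. Using a countable determining class, we find that for
almost every $t$ the law of $(\xi,T_k,O_{T_k,t})$ under
$\eta_t\one\{N_t=k\}\,dP$ is the image of $g\,d\rho\,ds$. Therefore, on
$\{N_t=k\}$,
\[
E[\xi\mid\cE_t]=\overline{\xi h}/\overline h,\qquad
E[\eta_t\mid\cE_t]=\overline g/\overline h,\qquad
E[\xi\eta_t\mid\cE_t]=\overline{\xi g}/\overline h,
\]
and \eqref{cross} is \eqref{key}.
\end{proof}

It remains to pass from \eqref{key} to \eqref{goal}. Learning about a
frailty from repeated spells is a familiar idea in duration analysis
[Honor\'e (1993), Alvarez, Borovi\v{c}kov\'a and Shimer (2016)]. The last
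step below is the classical uniqueness argument for the Stieltjes moment
problem under the condition of Hardy (1917).

\begin{proof}[Proof of Theorem \textup{\ref{th:main}(b)}]
Condition (F) gives $EN_K<\infty$. Fix a test pair. Let $\Gamma^{(0)}=1$,
and let
\[
\Gamma^{(j)}_t=\gamma_t(A_t)\,\gamma_t(1-A_t)\,\gamma_t(A_t)\cdots
\]
be the alternating product with $j$ factors. Write ${}^o(\cdot)$ for the
$\cH$-optional projection, and put
\[
r^{(j)}_t={}^o(\xi\Gamma^{(j)})_t\big/{}^o(\Gamma^{(j)})_t .
\]
Informally, this is the prediction of $\xi$ after $j$ instantaneous
switches at time $t$. The projected processes are c\`adl\`ag with
integrable suprema, so their projections are c\`adl\`ag. The denominator
is strictly positive, so $r^{(j)}$ is right-continuous. We shall prove
that $r^{(0)}_t=r^{(1)}_t$ a.s.\ for each $t<u$. Since
$\eta_t=\kappa_t\Gamma^{(1)}_t$ a.s.\ for almost every $t$, this gives
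\eqref{goal} with $\tau=0$, and Lemma \ref{le:crit} gives CTSR.

\emph{Step 1: $r^{(0)}=r^{(1)}$ at every switch before $u$.} Let $T=T_k$.
For $t\ge T$ put
\[
d_t={}^o(\xi\Gamma^{(1)})_t-\xi_T\,{}^o(\Gamma^{(1)})_t,
\]
and let $G=\operatorname{sign}(d_T)$, with $\operatorname{sign}(0)=0$. For
$\delta>0$, let $D_t=\{T\le t<(T+\delta)\wedge T_{k+1}\wedge u\}$. This
is a subset of $\{N_t=k\}$ that belongs to $\cE_t$, and every such subset
belongs to $\cH_t$. With $m_t=E[\xi\mid\cE_t]$, Lemma \ref{le:key} gives,
for almost every $t$ and any $b>0$,
\begin{align*}
E[G\kappa_td_t;D_t]&=E[G(\xi-\xi_T)\eta_t;D_t]=E[G(m_t-\xi_T)\eta_t;D_t]\\
&\le bE[|\xi_t-\xi_T|;D_t]+E[\eta^*\one\{\eta^*>b\};D_t].
\end{align*}
The last line uses Jensen's inequality and the fact that
$m_t=E[\xi_t\mid\cE_t]$ on $D_t$. Integrate over $t$, divide by $\delta$,
and let $\delta\downarrow0$ and then $b\to\infty$. Since $\xi_t$ is
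right-continuous,
\[
\limsup_{\delta\downarrow0}
E\Bigl[\frac1\delta\int\one_{D_t}G\kappa_td_t\,dt\Bigr]\le0 .
\]
Almost everywhere, $|\kappa_td_t|\le\sup_rE[\eta^*\mid\cH_r]$, and this
bound is integrable by Doob's inequality. By Fatou's lemma and the right
continuity of $d$,
\[
E\bigl[|d_T|\inf_t\kappa_t;\,T<u\bigr]\le0.
\]
Hence $d_T=0$ on $\{T<u\}$, as claimed.

\emph{Step 2: If $r^{(j)}=r^{(j+1)}$ at every switch before $u$, then
$r^{(j+1)}=r^{(j+2)}$ on all of $[0,u)$.} Since $\cH_{T_k}=\cH_{T_k-}$,
there is an $\cH$-predictable process $\beta$ with values in $[0,1]$ such
that $\beta_{T_k}=r^{(j)}_{T_k}$ at every switch. It is obtained by
pasting over the intervals $(T_{k-1},T_k]$. Let $H$ be $\cH$-predictable
and zero on $[u,K]$, with $H$ and $H\kappa$ bounded. For
$i\in\{j,j+1\}$, conditioning on $\cH_{T_k}$ at each switch gives
\[
E\int H_t(\xi-\beta_t)\Gamma^{(i)}_t\,dN_t=0.
\]
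The frailties are continuous at a switch. So $\Gamma^{(i)}_t$ equals
there the $\cF$-predictable alternating product of $i$ factors that
starts with $\gamma_{t-}(1-A_{t-})$. Multiplying this product by $\eta_t$
gives $\kappa_t\Gamma^{(i+1)}_{t-}$. This shows that the last integral is
absolutely integrable, and that
\[
E\int H_t\kappa_t(\xi-\beta_t)\Gamma^{(i+1)}_t\,dt=0 .
\]
As $H$ is arbitrary and $\kappa>0$, we get $r^{(j+1)}=\beta=r^{(j+2)}$
almost everywhere for $dP\,dt$ on $[0,u)$. By right continuity, almost
surely $r^{(j+1)}_t=r^{(j+2)}_t$ for all $t<u$.

\emph{Step 3: The moment problem.} The conclusion of Step 2 holds in
particular at the switches. By induction from Step 1,
$r^{(j)}=r^{(1)}$ on $[0,u)$ for all $j\ge1$. Fix $t<u$ and $D\in\cH_t$,
and let $S=\{\gamma_t(0)\gamma_t(1)\}^{1/2}$. Since
$\Gamma_t^{(2n)}=S^{2n}$,
\[
E[(\xi-r^{(1)}_t)S^{2n};D]=0,\qquad n\ge1.
\]
By the exponential moment in (F), the function
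$z\mapsto E[(\xi-r_t^{(1)})\cos(zS);D]$ is analytic in the strip
$|\operatorname{Im}z|<c$. All its derivatives of positive order vanish at
zero, so it is constant. Averaging over $z\in[0,b]$ gives
\[
E[\xi-r_t^{(1)};D]=E\Bigl[(\xi-r^{(1)}_t)\frac{\sin(bS)}{bS};D\Bigr].
\]
The right side tends to zero as $b\to\infty$, because $S>0$. Hence
$r^{(1)}_t=\xi_t=r^{(0)}_t$.
\end{proof}

\section{Proof of Theorem \ref{th:markov}}\label{app:markov}

\emph{(i) implies (ii).} Suppose first that $\Psi=0$. Since $N$ has an
intensity, Lemma \ref{le:zero} applies to any partitions with mesh
tending to zero. Choose their interior points among the times at which
FTSR holds. The argument of Appendix \ref{app:bound} then gives CTSR, and
$M$ is a martingale because $EN_K<\infty$.

Suppose next that $\Psi\neq0$. Take $\eta$ from Lemma \ref{le:dom}(iii)
and fix a test pair. By Lebesgue's differentiation theorem in $L^1(P)$,
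for almost every $t<u$,
\[
E[\xi\eta_t\mid\cH_t]
=\lim_{\delta\downarrow0}\delta^{-1}E[\xi(N_{t+\delta}-N_t)\mid\cH_t]
\quad\text{in }L^1.
\]
By the Markov property, this is a function of $Z_t$. So are
$E[\eta_t\mid\cH_t]$ and $\xi_t$. For all but countably many $t$, we have
$Z_t=Z_{t-}$ a.s., and then $\sigma(Z_t)\subset\cE_t\subset\cH_t$ on
$\{N_t=k\}$, up to null sets. We may therefore replace $\cE_t$ by $\cH_t$
in \eqref{key}. Doing so for each $k\ge1$ gives \eqref{goal} with
$\tau=T_1$, and Lemma \ref{le:crit} gives (ii).

\medskip
\emph{(ii) implies (iii).} Fix a test pair, and let $\phi$ be the
function given by the strong Markov property, taken with values in
$[0,1]$. By Lemma \ref{le:dom}(ii), $X$ is continuous at the switches. So
at each switch up to time $u$, the jump $\xi_t-\xi_{t-}$ equals the
predictable process
\[
\Delta_t=\phi(t,X_{t-},1-A_{t-})-\xi_{t-}.
\]
Apply \eqref{proj} with $H_t=\Delta_t\one\{\tau<t\le u\}$. Since $\xi$ is
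$\cG_0$-measurable, (ii) gives
\[
E\int_0^u\one\{t>\tau\}\Delta_t^2\lambda_t\,dt=0.
\]
The intensity is positive. Hence, for almost every $t<u$,
\[
\xi_t=\phi(t,X_{t-},0)=\phi(t,X_{t-},1)\quad\text{a.s.\ on }\{t>\tau\}.
\]
If $\Psi\ne0$, the event $\{t\le\tau\}=\{C_t\in\{0,t\}\}$ is determined
by $X_{t-}$, and on it $A_t=C_t/t$ a.s. In both cases, then, $\xi_t$ is
a.s.\ a function of $X_{t-}$. Let $u$ range over the rationals, and let
$\xi$ range over the indicators of a countable algebra generating
$\cY_u$. This gives (iii).

\medskip
\emph{(iii) implies (i).} The treatment $A_t$ and all earlier readings
are $\cH_t$-measurable. So (iii) at $t$ gives FTSR at $t$. \qed

\end{document}
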